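# Kähler structures on spaces of framed loops in all three-dimensional space forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Needham proved that the moduli space of framed loops in $\mathbb R^3$ is Kähler, by identifying it with an open part of two complex Grassmannians. We prove that the moduli space of framed loops of length $L$ in the space form of curvature $K$ is Kähler for every $K$ and $L$, with an intrinsic Kähler form. We also prove that it is symplectomorphic to Needham's Grassmannian, equivariantly for reparametrization and frame twisting, if and only if $KL^2<4\pi^2$. The identification is given by an explicit differential equation and preserves speed and twist pointwise.

## 1. Introduction

Let $X_K$ be the oriented, complete, simply connected 3-manifold of constant curvature $K$, and let $S^1=\mathbb R/2\pi\mathbb Z$. A *framed loop* is a smooth immersion $\gamma:S^1\to X_K$ with a unit normal field $V$. Write $T$ for the unit tangent and $W=T\times V$. The *twist rate* is $\langle\nabla_TV,W\rangle$.

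Let $\mathcal M_{K,L}$ be the space of framed loops of length $L$, modulo orientation-preserving isometries and rotation of $V$ through a constant angle. We exclude closed geodesics, which occur only when $K>0$ and $L\sqrt K\in2\pi\mathbb Z$. The group
$$\mathcal G=C^\infty(S^1,SO(2))\rtimes\mathrm{Diff}^+(S^1)$$
acts by *twisting* $V$ and by reparametrization. It contains the *shifts* $t\mapsto t+s$.

In this paper a symplectic form is closed and weakly nondegenerate. A Kähler structure includes an atlas of holomorphic charts, which in the Fréchet setting is stronger than formal integrability.

### Previous results

Let $\mathrm{Gr}^\circ$ be the space of complex 2-planes of smooth functions with no common zero, the functions being either all $2\pi$-periodic or all $2\pi$-antiperiodic. It carries the $L^2$ Kähler structure of a Grassmannian.

**Theorem (Needham [N1]).** *The Hopf map induces a diffeomorphism $\mathcal M_{0,L}\cong\mathrm{Gr}^\circ$. Hence $\mathcal M_{0,L}$ has a $\mathcal G$-invariant Kähler structure. Its sectional curvature is nonnegative.*

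Earlier, Millson and Zombro [MZ] proved that constant-speed loops of given length in $\mathbb R^3$, modulo motions, form a Kähler manifold. Younes, Michor, Shah and Mumford [YMSM] related planar loops to real Grassmannians. The later papers [N2] and [BIM] also concern Euclidean space.

For $K\neq0$, the closest results I know concern polygons or curves that need not close.

- Kapovich, Millson and Treloar [KMT] constructed symplectic forms on spaces of hyperbolic polygons. They showed that these spaces are noncanonically symplectomorphic to the Euclidean ones.
- Treloar [T] constructed symplectic forms on spaces of spherical polygons. These are moduli spaces of parabolic bundles, and for small side lengths they are isomorphic to Euclidean polygon spaces [Je, NU].
- Jurdjevic [Ju] defined symplectic forms on anchored unit-speed curves in $X_K$, with no closure condition on the curve.

### New results

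Needham's proof uses the fact that the closure condition $\oint\gamma'\,dt=0$ is quadratic in spinor coordinates. For $K\ne0$, closure is a nonabelian holonomy condition. The 2-form also needs a correction. On the space of framed loops define
$$\alpha_0=\oint\langle\nabla_\delta V,W\rangle\,ds,\qquad 
\Omega=\oint\mathrm{vol}(T,\delta_1\gamma,\delta_2\gamma)\,ds,\qquad
\omega=d\alpha_0+2K\,\Omega. \tag{1}$$
Here $\Omega$ is the Marsden–Weinstein form. For $K=0$, $\omega$ is Needham's Kähler form up to a constant factor.

**Theorem A.** *For every $K\in\mathbb R$ and $L>0$, the form $\omega$ descends to $\mathcal M_{K,L}$ and is the Kähler form of a Kähler structure.*

**Theorem B.** *The following are equivalent.*

1. *$KL^2<4\pi^2$.*
2. *There is a $\mathcal G$-equivariant symplectomorphism $\mathrm{Gr}^\circ\cong\mathcal M_{0,L}\to\mathcal M_{K,L}$.*
3. *There is a shift-equivariant diffeomorphism $\mathrm{Gr}^\circ\to\mathcal M_{K,L}$.*

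*When they hold, the solution operator $\Psi_K$ of equation (7) below is such a symplectomorphism. It preserves the speed and the twist rate at every parameter value.*

Needham's theorem is the case $K=0$. Condition 1 covers hyperbolic loops of every length, and spherical loops shorter than a great circle.

**Corollary C.** *Let $KL^2<4\pi^2$.*

1. *The Kähler structure in Theorem A can be taken $\mathcal G$-invariant and nonnegatively curved.*
2. *For this structure, the loops lying in a totally geodesic surface, with $V$ tangent to that surface, form a totally geodesic Lagrangian submanifold. It corresponds to the real 2-planes in $\mathrm{Gr}^\circ$.*
3. *Consider constant-speed loops of length $L$ in $X_K$ modulo orientation-preserving isometries, with the form*
$$\oint\big[\mathrm{vol}(T,\nabla_T\delta_1\gamma,\nabla_T\delta_2\gamma)-K\,\mathrm{vol}(T,\delta_1\gamma,\delta_2\gamma)\big]ds .$$
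*This space is symplectomorphic to the Millson–Zombro space, and so is Kähler.*

For $K\ne0$ we do not claim a local formula for the metric. For $KL^2\ge4\pi^2$ we do not claim that the complex structure is invariant under all of $\mathcal G$.

The idea of applying Moser's method to the parameter $K$ comes from [KMT], where the spaces are compact and finite-dimensional. Here we need an explicit invariant primitive of $\omega$ and a proof that the resulting flow is complete (§3). Section 4 proves that the threshold is sharp. Section 5 treats spherical loops of all lengths by Kähler reduction.

## 2. The symplectic form

From now on $\oint$ means integration over $S^1$ with respect to $dt$. Let $e=e_1,e_2,e_3$ be the standard basis of $\mathbb R^3$.

### Frames

For $x,\theta\in\mathbb R^3$ write
$$(x,\theta)=\begin{pmatrix}0&-Kx^{\mathsf T}\\ x&\theta\times\end{pmatrix}.$$
These $4\times4$ matrices form a Lie algebra $\mathfrak g_K$, with
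$$[(x_1,\theta_1),(x_2,\theta_2)]=(\theta_1\times x_2-\theta_2\times x_1,\ \theta_1\times\theta_2+Kx_1\times x_2).$$
The corresponding connected matrix group $G_K$ is the group of orientation-preserving isometries of
$$X_K=G_K\,o\subset\{(z,y)\in\mathbb R\times\mathbb R^3:z^2+K|y|^2=1\},\qquad o=(1,0).$$

For $u_i=(x_i,\theta_i)$ put $B(u_1,u_2)=x_1\cdot\theta_2+x_2\cdot\theta_1$. This nondegenerate form is familiar from three-dimensional gravity [W]. It is invariant, because
$$B([u_1,u_2],u_3)=\det(x_1,\theta_2,\theta_3)+\det(\theta_1,x_2,\theta_3)+\det(\theta_1,\theta_2,x_3)+K\det(x_1,x_2,x_3)$$
is alternating.

A framed loop is the same as a loop $F:S^1\to G_K$, with columns $\gamma,T,V,W$, such that
$$A:=F^{-1}F'=(re,a),\qquad r>0 .$$
The speed is $r$ and the twist rate is $(a\cdot e)/r$. The curve is a geodesic exactly when $a\times e\equiv0$.

Framed loops modulo $G_K$ therefore form the set $N_K$ of periodic pairs $(r,a)$, with $r>0$, for which the solutions of $F'=FA$ are periodic. A twist through the angle $\varphi(t)$ and a reparametrization $\rho$ act by
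$$(r,a)\mapsto(r,R_\varphi^{-1}a+\varphi'e),\qquad (r,a)\mapsto\rho'\cdot(r,a)\circ\rho, \tag{2}$$
where $R_\varphi$ is rotation about $e$. Thus $\mathcal M_{K,L}=Q/SO(2)$, where
$$Q=\{(r,a)\in N_K:\ \textstyle\oint r=L,\ a\times e\not\equiv0\}.$$

For a variation $u=F^{-1}\delta F=(x,\theta)$ we have $\delta A=Du$, where
$$Du=u'+[A,u]=(x'+a\times x+r\,e\times\theta,\ \ \theta'+a\times\theta+Kr\,e\times x). \tag{3}$$
The variation is tangent to the space of framed loops when the first component equals $\delta r\,e$ for some function $\delta r$. So $x$ and $e\cdot\theta$ are arbitrary smooth periodic functions, and they determine $u$.

**Lemma 1.** *The set $\mathcal N=\{(K,r,a):(r,a)\in N_K\}$ is a submanifold of codimension 6, and $K$ is a submersion on it. The tangent space of $N_K$ is the kernel of the surjection*
$$\Lambda(\delta r,\delta a)=\oint\mathrm{Ad}_F(\delta r\,e,\delta a)\in\mathfrak g_K .$$
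*This holds for smooth pairs $(r,a)$ and for pairs of class $C^k$. Moreover, $Q$ and $\mathcal M_{K,L}$ are manifolds.*

*Proof.* Normalize $F(0)=I$. Near a point of $\mathcal N$, the closure condition says that the six coordinates of $\log F(2\pi)\in\mathfrak g_K$ vanish. Their derivative in $(r,a)$ is $\Lambda$.

Suppose $\xi$ is $B$-orthogonal to every $\Lambda(0,\delta a)$, and put $(x,\theta)=\mathrm{Ad}_F^{-1}\xi$. Then $x=0$. Since $D(x,\theta)=0$, formula (3) gives $\theta=ce$ with $c$ constant and $c\,a\times e=0$. If $\xi$ is also orthogonal to $\Lambda(1,0)$, then $c=0$. So $\Lambda$ is onto, and away from geodesics it is already onto with $\delta r=0$.

The implicit function theorem, solving for the coefficients of six fixed smooth variations, now gives the claims about $\mathcal N$ and $Q$. Local slices for $SO(2)$ are obtained by requiring a nonzero Fourier coefficient of $a_2+ia_3$ to be positive. ∎

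**Lemma 2.** *The form (1) satisfies*
$$\omega(u_1,u_2)=\oint B(Du_1,u_2)=\oint\big(\delta_1r\;e\cdot\theta_2+\delta_1a\cdot x_2\big). \tag{4}$$
*It descends to $\mathcal G$-invariant symplectic forms on $N_K$ and $\mathcal M_{K,L}$.*

*Proof.* Substitute (3) for $\delta_1a$, integrate by parts, and use $x_2'+a\times x_2=\delta_2r\,e-r\,e\times\theta_2$. The right side of (4) becomes
$$\oint\big(\delta_1r\;e\cdot\theta_2-\delta_2r\;e\cdot\theta_1-r\det(e,\theta_1,\theta_2)+Kr\det(e,x_1,x_2)\big). \tag{5}$$
We have $\alpha_0(u)=\oint r\,e\cdot\theta$. By the Maurer–Cartan equation, $d\alpha_0$ equals (5) with the sign of the last term reversed. This proves (4).

By (1), $\omega$ is closed and invariant under $G_K$ and $\mathcal G$. Infinitesimal isometries satisfy $Du=0$, so $\omega$ descends to $N_K$. It is nondegenerate there because $x_2$ and $e\cdot\theta_2$ are arbitrary in (4).

The generator $u_0=(0,e)$ of constant twists satisfies $\omega(\cdot,u_0)=d\oint r$. Hence the kernel of $\omega|_Q$ is spanned by this generator. ∎

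### The Euclidean case

We recall Needham's identification in our conventions. Identify $(\mathbb R^3,\times)$ with $\mathfrak{su}(2)$ acting on $\mathbb C^2$, and fix a unit vector $\epsilon$ with $e\epsilon=\frac i2\epsilon$. Define the Hopf map by
$$m(\Phi)\cdot v=2\,\mathrm{Im}(\Phi^*v\Phi).$$
It is $SU(2)$-equivariant, and $m(\epsilon)=e$.

For $K=0$, lift $(T,V,W)$ to a periodic or antiperiodic path $U$ in $SU(2)$, and put $\Phi=\sqrt r\,U\epsilon$. Then $\gamma'=m(\Phi)$. The curve closes exactly when the two components of $\Phi$ are $L^2$-orthogonal and have equal norms. Their span is the corresponding point of $\mathrm{Gr}^\circ$.

In these coordinates $\alpha_0=2\,\mathrm{Im}\oint\Phi^*\delta\Phi$. So $\omega=4\,\mathrm{Im}\oint\delta_1\Phi^*\delta_2\Phi$, which is a positive multiple of the Grassmannian Kähler form.

## 3. Deforming the curvature

Throughout this section we restrict $\mathcal N$ and $N_K$ to the open set where $KL^2<4\pi^2$, with $L=\oint r$.

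### Centring

Call a loop $\gamma=(z,y)$ *centred* if $\oint ry=0$ and $\oint rz>0$. The next lemma is a quantitative form of the classical fact that a spherical loop shorter than a great circle lies in an open hemisphere.

**Lemma 3.** *Every such loop can be centred by an isometry, uniquely up to the stabilizer $SO(3)$ of $o$. This can be done locally smoothly on $\mathcal N$. For centred framed loops, $F$ is bounded and $z$ is bounded below by a positive constant. The bounds depend only on $(K,L)$, locally uniformly.*

*Proof.* Put $b=\oint r\gamma\in\mathbb R^4$. We show that $b$ is a positive multiple of a point of $X_K$. Centring then means moving that point to $o$.

For $K\le0$ this follows from convexity, and the point lies in the geodesic convex hull of $\gamma$. After centring, $\mathrm{dist}(o,\gamma(t))\le L/2$ and $z\ge1$.

For $K>0$ put $\ell=\sqrt K\,L/2<\pi$, and use the inner product of the quadratic form $z^2+K|y|^2$. Distance is at most arclength, so
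$$\langle\gamma(t),b\rangle\ge\int_{-L/2}^{L/2}\cos(\sqrt K\,s)\,ds=L\,\frac{\sin\ell}{\ell}>0 .$$
Thus $b\ne0$. Since $|b|\le L$, after centring we have $z\ge\sin\ell/\ell\ge\cos\ell$. So again $\mathrm{dist}(o,\gamma(t))\le L/2$.

In all cases $F(t)=\exp(v,0)\,R$ with $|v|\le L/2$ and $R\in SO(3)$, which bounds $F$. The infinitesimal isometry $(v,0)$ changes $\oint ry$ by $(\oint rz)\,v$. Local smoothness therefore follows from the implicit function theorem. ∎

### The equation

Let $F$ be centred, and let $E$ be its lower right $3\times3$ block. Then $y'=rEe$ and $\delta y=Ex$. Define
$$h=\int_0^1\frac{s^2\,ds}{\sqrt{1-Ks^2|y|^2}},\qquad 
\lambda=\frac{\oint(1-2hz)\,y\times y'}{\oint rz},$$
$$f=E^{\mathsf T}(2h\,y'\times y-r\lambda)+(\lambda\cdot y')\,e-(\lambda\cdot y)\,e\times a. \tag{6}$$
The function $f$ is unchanged by the remaining $SO(3)$ freedom. So it defines a smooth map $f(K,r,a)$ from the $C^k$ version of $\mathcal N$ to $C^k(S^1,\mathbb R^3)$. Our equation is
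$$\boxed{\ \frac{\partial r}{\partial K}=0,\qquad\frac{\partial a}{\partial K}=\tfrac12f(K,r,a).\ } \tag{7}$$

For example, take a round circle $y=r(\cos t,\sin t,0)$ with $W$ constant. Then $z=\sqrt{1-Kr^2}$ and $f=-(r^2/z)e_3$. The solution is $a=\sqrt{1-Kr^2}\,e_3$, which becomes a geodesic exactly at $KL^2=4\pi^2$.

The key fact is that $f$ gives a Liouville vector field. The following computation is valid in $C^k$ for every $k\ge1$.

**Lemma 4.** *For fixed $K$, the field $Z=(\delta r,\delta a)=(r,Kf)$ is tangent to $N_K$, and $\mathcal L_Z\omega=\omega$.*

*Proof.* On $\{z>0\}$ the volume form is $z^{-1}dy_1\wedge dy_2\wedge dy_3$. The Poincaré homotopy formula gives it the primitive $h\det(y,\cdot,\cdot)$. So on framed loops in $\{z>0\}$ we have $\omega=d\alpha$, where
$$\alpha(u)=\alpha_0(u)+2K\oint h\det(y,\delta y,y').$$

At a centred loop, and for any variation $u$ of framed loops, put
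$$\eta(u)=\oint B\big((re,Kf),u\big)=\oint\big(r\,e\cdot\theta+Kf\cdot x\big).$$
By (3), $\delta r=(e\cdot x)'+(e\times a)\cdot x$. Inserting (6) and integrating by parts gives
$$\eta(u)=\alpha(u)-K\,\lambda\cdot\delta\!\oint ry. \tag{8}$$

We claim that $\eta$ vanishes on every infinitesimal isometry $u=\mathrm{Ad}_F^{-1}\xi$.

First let $\xi=(v,0)$, so that $\delta y=zv$ and $\delta r=0$. The lower right block of $\mathrm{Ad}_F(re,0)$ is $K(y'y^{\mathsf T}-yy'^{\mathsf T})$. For $K\ne0$ this follows by computing $F^{-1}$ as the adjoint of $F$ for $z^2+K|y|^2$, and for $K=0$ it is clear. This block is cross product with $Ky\times y'$. Invariance of $B$ then gives $\alpha_0(u)=Kv\cdot\oint y\times y'$. Hence
$$\alpha(u)=Kv\cdot\oint(1-2hz)\,y\times y'=K(\lambda\cdot v)\oint rz,$$
and (8) vanishes.

Next let $\xi\in\mathfrak{so}(3)$. The last term of (8) vanishes because the loop is centred. Since $\alpha$ is $SO(3)$-invariant, generators of rotations satisfy $\alpha([\xi_1,\xi_2])=\pm\omega(\xi_1,\xi_2)$, and this is zero by Lemma 2. Brackets span $\mathfrak{so}(3)$, so the claim follows.

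The claim says that $B(\Lambda(Z),\xi)=0$ for all $\xi$. So $Z$ is tangent to $N_K$, and (4) gives $\iota_Z\omega=\eta$.

The centred framed loops form a principal $SO(3)$-bundle over $N_K$. By (8), the pullback of $\iota_Z\omega$ to this bundle is $\alpha$. Therefore $\mathcal L_Z\omega=d\iota_Z\omega=\omega$. ∎

**Lemma 5.** *The field $\mathcal X=\partial_K+(0,f/2)$ is tangent to $\mathcal N$. Its local flow, in class $C^k$, maps the fibres $N_K$ to one another symplectically.*

*Proof.* The scaling $(K,r,a)\mapsto(c^{-2}K,cr,a)$ preserves $\mathcal N$. It multiplies $y$ and $\lambda$ by $c$ and leaves $z,h,E$ unchanged. So it multiplies $f$ by $c^2$ and preserves $Z$. By (4), it multiplies $\omega$ by $c$. Its generator is $\Sigma=-2K\partial_K+(r,0)$, and
$$Z-\Sigma=2K\mathcal X .$$
Thus $\mathcal X$ is tangent to $\mathcal N$ where $K\ne0$. This set is dense by Lemma 1, so $\mathcal X$ is tangent everywhere.

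The local flows of $Z$ and $\Sigma$ commute, and at time $s$ each multiplies the fibrewise form $\omega$ by $\exp(s)$. So the flow of $2K\mathcal X$ preserves $\omega$. For $K_1,K_2$ of the same sign, the flow of $\mathcal X$ from $K_1$ to $K_2$ is the flow of $2K\mathcal X$ for time $\frac12\log(K_2/K_1)$. It is therefore symplectic.

Consequently, the value of $\omega$ on two vectors transported by $\mathcal X$ is locally constant for $K\ne0$. By (4) it is continuous in $K$, so it is constant. ∎

### Proof of Theorem B, 1 ⇒ 2

Fix smooth initial data in $\mathcal N$, and a compact interval in $(-\infty,4\pi^2/L^2)$ containing the initial value of $K$. The function $r$ does not change along (7).

By (6), $f$ is affine in $a(t)$. Its coefficients are smooth functions of $K$, $r(t)$, $\lambda$ and $F(t)$, and Lemma 3 keeps these in a compact subset of their domain. Hence
$$\|f\|_{C^0}\le C_0(1+\|a\|_{C^0}).$$
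The equation $F'=FA$ bounds $\|F\|_{C^k}$ in terms of $\|A\|_{C^{k-1}}$. It follows that
$$\|f\|_{C^k}\le C_k(1+\|a\|_{C^k}),$$
where $C_k$ depends only on the interval, on $r$, and on a bound for $\|a\|_{C^{k-1}}$.

By Gronwall's inequality and induction on $k$, a $C^k$ solution stays bounded in $C^k$. It is then Lipschitz in $K$, so it has a limit at any endpoint of its existence interval inside the chosen interval. The closure condition passes to this limit, and the solution continues.

Solutions therefore exist for all $K<4\pi^2/L^2$. The solution operator $\Psi_K$ from curvature $0$ to curvature $K$ is a diffeomorphism in every $C^k$, and hence in $C^\infty$. It is symplectic by Lemma 5.

Formula (6) and $y'=rEe$ give $f\cdot e=0$. So $\Psi_K$ preserves both $r$ and $a\cdot e$, that is, speed and twist rate.

A twist sends $E$ to $ER_\varphi$ and $f$ to $R_\varphi^{-1}f$. A reparametrization sends $f$ to $\rho'\,f\circ\rho$. Comparing with (2), equation (7) is $\mathcal G$-equivariant. Thus $\Psi_K$ descends to a $\mathcal G$-equivariant symplectomorphism $\mathcal M_{0,L}\to\mathcal M_{K,L}$. ∎

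### Proof of Corollary C

Transporting Needham's structure by $\Psi_K$ gives part 1. This also proves Theorem A when $KL^2<4\pi^2$.

For part 2, let $P=\mathrm{diag}(1,1,-1)$. Conjugating $F$ by $\mathrm{diag}(1,P)$ sends
$$(a,y,E,\lambda,f)\quad\text{to}\quad(-Pa,\,Py,\,PEP,\,-P\lambda,\,-Pf).$$
So (7) preserves the fixed set $a_1=a_2=0$, which consists of the loops in question. For $K=0$ they correspond to the real 2-planes, which form a totally geodesic Lagrangian submanifold [N1].

For part 3, note that every immersed loop has a framing, which can be chosen locally smoothly in the loop, and any two framings differ by a twist. Since $\Psi_K$ fixes $r$ and commutes with twists, it induces a diffeomorphism of the constant-speed loop spaces. When $\delta r=0$, formula (5) is minus the form in part 3. For $K=0$ that is the Millson–Zombro form, up to normalization. ∎

## 4. The threshold is sharp

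The implication 2 ⇒ 3 in Theorem B is trivial. We prove 3 ⇒ 1 by comparing the representations of the shift group on tangent spaces at fixed points.

At a fixed point of $\mathcal M_{K,L}$, let $\nu$ be the real dimension of the frequency-one part of the tangent space. This is the subspace on which the generator of the shifts has square $-1$. Equivariant diffeomorphisms preserve $\nu$.

At a fixed point, $r$ and $a_1$ are constant, and every shift multiplies $a_2+ia_3$ by a scalar. So $a_2+ia_3$ is a single Fourier mode, say of frequency $n$. The twist $\varphi=nt$ commutes with shifts on $\mathcal M_{K,L}$ and makes $A$ constant. To compute $\nu$ we may therefore assume that $F=\exp(tA)$.

The surjection $\Lambda$ of Lemma 1 then intertwines the shift by $s$ with $\exp(-s\,\mathrm{ad}A)$. Its domain consists of four real functions, so the frequency-one part of the domain has dimension 8. Fixing the length and dividing by constant twists affect only frequency zero. Hence
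$$\nu=8-\dim\ker\big((\mathrm{ad}A)^2+1\big).$$

For $K=0$, the round circle has $A=(re,e_3)$, which is conjugate to $(0,e_3)$. So $\nu=4$ occurs in $\mathcal M_{0,L}$.

Now let $K>0$, and rescale so that $K=1$. The map
$$(x,\theta)\mapsto(u^+,u^-)=(\theta+x,\theta-x) \tag{9}$$
is an isomorphism $\mathfrak g_1\cong\mathfrak{su}(2)\oplus\mathfrak{su}(2)$. It takes $A$ to $A^\pm=a\pm re$. Thus $\nu=4$ requires $|A^+|=|A^-|=1$, and so $r^2+|a|^2=1$. Since $a\ne0$, this forces $L=2\pi r<2\pi$.

Hence no shift-equivariant diffeomorphism exists when $KL^2\ge4\pi^2$. This completes the proof of Theorem B. ∎

## 5. Spherical loops of arbitrary length

It remains to prove Theorem A for $K=1$ and arbitrary $L$. We use the Kähler quotient construction [HKLR] and the standard Kähler structure on the based loop group [PS, Ch. 8]. The analysis needed for the quotient is given in full.

Under (9),
$$B(u_1,u_2)=\tfrac12(u_1^+\cdot u_2^+-u_1^-\cdot u_2^-).$$
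A pair $(r,a)$ lies in $N_1$ exactly when the $SU(2)$ holonomies of $A^\pm=a\pm re$ are both $1$ or both $-1$. A twist of degree one interchanges these two parts symplectically. It suffices to treat the parts $Q^+\subset Q$ and $\mathcal M^+\subset\mathcal M_{1,L}$ with holonomy $1$.

### An ambient Kähler manifold

Use Sobolev loops. Let $\mathcal H=H^2(S^1,SU(2))$ and $\mathcal H_{\mathbb C}=H^2(S^1,SL_2(\mathbb C))$. Let $\mathcal B_+$ be the complex Lie subgroup of loops with no positive Fourier modes, and $\mathcal B_-$ the subgroup with no negative modes. Then
$$\mathcal B_\pm\cap\mathcal H=SU(2),\qquad \mathrm{Lie}\,\mathcal B_\pm+\mathrm{Lie}\,\mathcal H=\mathrm{Lie}\,\mathcal H_{\mathbb C}.$$
So $SU(2)\backslash\mathcal H$ is an open subset $\mathcal O_\pm$ of each complex Banach manifold $\mathcal B_\pm\backslash\mathcal H_{\mathbb C}$. The map $g\mapsto g^{-1}g'$ identifies it with the manifold of $H^1$ connections of holonomy $1$.

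Represent tangent vectors by $\zeta=\delta g\,g^{-1}$, modulo constants. The complex structure of $\mathcal O_\pm$ multiplies the Fourier coefficient $\zeta_n$ by $\pm i\,\mathrm{sgn}\,n$. The standard closed invariant forms
$$\sigma_\pm(\zeta,\tilde\zeta)=\pm\tfrac12\oint\zeta'\cdot\tilde\zeta$$
are Kähler. Their metric is $\frac12\oint\zeta\cdot|\partial|\tilde\zeta$, where $|\partial|$ is the Fourier multiplier $|n|$.

Consider the Kähler Banach manifold
$$Y=\mathcal O_+\times\mathcal O_-\times H^1(S^1,\mathbb C^2\setminus0),\qquad
\sigma=\sigma_++\sigma_-+4\,\mathrm{Im}\oint\delta_1\Phi^*\delta_2\Phi ,$$
with complex structure $J$. We regard it as a submanifold of a space of $H^1$ functions through $(A^+,A^-,\Phi)$, where $A^\pm=g_\pm^{-1}g_\pm'$.

The group $\Gamma=\mathcal H\times U(1)$ acts by holomorphic isometries:
$$(g_+,g_-,\Phi)\cdot(U,c)=(g_+U,\ g_-U,\ cU^{-1}\Phi).$$
The same formula defines a local holomorphic action of $\mathcal H_{\mathbb C}\times\mathbb C^*$.

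Write $\mathfrak k=\mathrm{Lie}\,\Gamma=H^2(S^1,\mathbb R^3)\oplus\mathbb R$, where $s\in\mathbb R$ exponentiates to $\exp(is/2)$. Let $\xi_Y$ be the generator of $\xi\in\mathfrak k$. Define
$$\mu=\Big(\tfrac12(A^+-A^-)-m(\Phi),\ \oint|\Phi|^2-L\Big)\in H^1(S^1,\mathbb R^3)\oplus\mathbb R .$$
We have $\delta A^\pm=\mathrm{Ad}_{g_\pm}^{-1}\zeta_\pm'$ and $\delta m\cdot v=4\,\mathrm{Im}(\delta\Phi^*v\Phi)$. These show that $\mu$ is an equivariant moment map for the $L^2$ pairing:
$$\langle d\mu(v),\xi\rangle=\sigma(v,\xi_Y). \tag{10}$$

### The quotient

The group $SU(2)$ acts simply transitively on the unit sphere of $\mathbb C^2$. So each smooth point of $\mu^{-1}(0)$ is moved by a unique smooth $U$ into the slice $\Phi=\sqrt r\,\epsilon$. On this slice, $\mu=0$ says that $A^\pm=a\pm re$ for some $a$, and that $\oint r=L$.

Let $Y_0^\infty$ be the set of smooth points of $\mu^{-1}(0)$ for which $a\times e\not\equiv0$. Then
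$$Y_0^\infty\cong Q^+\times C^\infty(S^1,SU(2)).$$
The element $(\exp(se),\exp(is/2))$ acts on the slice as a constant twist. We obtain a locally trivial bundle $\mathrm{pr}:Y_0^\infty\to\mathcal M^+$, whose fibres are the orbits of the smooth elements of $\Gamma$.

By (10), $\sigma$ descends along $\mathrm{pr}$. On the slice the $\Phi$-term of $\sigma$ vanishes, and $\sigma_++\sigma_-$ is (4). Hence
$$\mathrm{pr}^*\omega=\sigma|_{Y_0^\infty}. \tag{11}$$

**Lemma 6.** *At a smooth point $p\in\mu^{-1}(0)$, the operator*
$$\Delta_p:\mathfrak k\to H^1(S^1,\mathbb R^3)\oplus\mathbb R,\qquad\xi\mapsto d\mu(J\xi_Y),$$
*is invertible if and only if $p\in Y_0^\infty$.*

*Proof.* By (10), $\langle\Delta_p\xi,\tilde\xi\rangle$ is minus the Kähler inner product of $\xi_Y$ and $\tilde\xi_Y$. So, up to a compact operator,
$$\Delta_p=-\tfrac12\sum_\pm\mathrm{Ad}_{g_\pm}^{-1}\,|\partial|\,\mathrm{Ad}_{g_\pm}.$$
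The commutator of $|\partial|$ with multiplication by a smooth function has order zero. Thus $\Delta_p$ is a compact perturbation of $-|\partial|\oplus0$, and is Fredholm of index zero.

Its kernel consists of the $\xi=(\xi_0,s)$ with $\xi_Y(p)=0$. We may take $p$ in the slice. There $\delta\Phi=0$ means $\xi_0=se$, and then $\delta A^\pm=s\,a\times e$. So the kernel is zero exactly when $a\times e\not\equiv0$. ∎

Let $Y_0$ be the open subset of $\mu^{-1}(0)$ where $\Delta_p$ is invertible. It is a Banach submanifold of $Y$, and its smooth points form $Y_0^\infty$.

For $p\in Y_0$ let $H_p=\ker d\mu\cap J\ker d\mu$. This is a complex subspace, and we have smooth splittings
$$T_pY=H_p\oplus\mathfrak k_Y\oplus J\mathfrak k_Y,\qquad T_pY_0=H_p\oplus\mathfrak k_Y. \tag{12}$$
Indeed, the last two components of $v\in T_pY$ are determined by the elements $\Delta_p^{-1}d\mu(Jv)$ and $\Delta_p^{-1}d\mu(v)$ of $\mathfrak k$.

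### Holomorphic charts

To pass from Sobolev loops to smooth loops we use an argument of Ebin and Marsden [EM]. Write $\tau_s$ for the shift by $s$.

**Lemma 7.** *Let $\psi$ be a smooth map from an open subset of a shift-invariant submanifold of a Sobolev space of loops to another Sobolev space of loops. Suppose that $\psi(\tau_sw)=\tau_s\psi(w)$ for each $w$ and all sufficiently small $s$. Then $\psi$ takes smooth loops to smooth loops, and is smooth for the $C^\infty$ topologies.*

*Proof.* If $w$ is smooth, then $s\mapsto\tau_sw$ is a smooth curve in the Sobolev space. Hence so is $s\mapsto\tau_s\psi(w)$, and
$$\partial_t^k\psi(w)=\partial_s^k\big|_{s=0}\psi(\tau_sw).$$
Extend $\psi$ locally to the ambient space. By the chain rule, the right side is a smooth Sobolev-valued function of $(w,w',\dots,w^{(k)})$. This holds for every $k$. ∎

The same proof applies to finite products of such spaces, including constant factors.

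For $p=(g_+,g_-,\Phi)$ and small $v=(\zeta_+,\zeta_-,\phi)\in T_pY$, set
$$\kappa_p(v)=\big(\mathcal B_+\exp(\Pi_{>0}\zeta_+)g_+,\ \ \mathcal B_-\exp(\Pi_{<0}\zeta_-)g_-,\ \ \Phi+\phi\big),$$
where $\Pi_{>0}$ and $\Pi_{<0}$ are the Fourier projections. This does not depend on the representatives $g_\pm$. It is smooth in $(p,v)$, holomorphic in $v$, and shift-equivariant. Its derivative at $v=0$ is the identity.

By (12) and the Banach inverse function theorem, every $q\in Y$ near $p\in Y_0$ can be written uniquely as
$$q=\kappa_p(w)\cdot\exp\xi,\qquad w\in H_p,\quad\xi\in\mathfrak k\otimes\mathbb C,$$
with $w$ and $\xi$ small. Both depend smoothly on $(p,q)$. For fixed $p$, the map $w_p:q\mapsto w$ is holomorphic. The kernel of its derivative at $q$ is $\mathfrak k_Y+J\mathfrak k_Y$.

Now restrict to $q\in Y_0$. By the second splitting in (12), the map
$$(p,q)\mapsto(p,\,w,\,\mathrm{Re}\,\xi)$$
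is a local diffeomorphism near the diagonal of $Y_0\times Y_0$. By local uniqueness, it and its local inverse commute with small shifts. Lemma 7 applies to both.

So for smooth $p$, the map $q\mapsto(w,\mathrm{Re}\,\xi)$ is a chart of $Y_0^\infty$ with values in $H_p^\infty\times\mathfrak k^\infty$, where the superscript denotes smooth elements. In particular, $d\,\mathrm{pr}$ identifies $H_p^\infty$ with the tangent space of $\mathcal M^+$. This defines a complex structure $J$ on that tangent space. It is independent of the choice of $p$ in the fibre, because $\Gamma$ acts holomorphically.

Near $p$, the maps $w_p$ and $\mathrm{pr}$ on $Y_0^\infty$ are both projections of local products. They have the same vertical spaces $\mathfrak k^\infty_Y$. Hence $w_p$ descends to a chart of $\mathcal M^+$ with values in the complex Fréchet space $H_p^\infty$.

The derivative of this chart at $\mathrm{pr}(q)$ is the restriction of $dw_p$ to $H_q^\infty$. It is complex linear, because $w_p$ is holomorphic on $Y$. The transition maps are therefore holomorphic.

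Finally, by (11), $\omega(\cdot,J\cdot)$ is the restriction to $H_p^\infty$ of the Kähler metric of $Y$. So it is symmetric and positive definite. Thus $\mathcal M_{1,L}$ is Kähler for every $L$, and Theorem A is proved. ∎

## References

[BIM] M. Bauer, S. Ishida, P. W. Michor, *Symplectic structures on the space of space curves*, arXiv:2407.19908.

[EM] D. Ebin, J. Marsden, *Groups of diffeomorphisms and the motion of an incompressible fluid*, Ann. of Math. 92 (1970).

[HKLR] N. Hitchin, A. Karlhede, U. Lindström, M. Roček, *Hyperkähler metrics and supersymmetry*, Comm. Math. Phys. 108 (1987).

[Je] L. Jeffrey, *Extended moduli spaces of flat connections on Riemann surfaces*, Math. Ann. 298 (1994).

[Ju] V. Jurdjevic, *The symplectic structure of curves in three dimensional spaces of constant curvature and the equations of mathematical physics*, arXiv:0708.1202.

[KMT] M. Kapovich, J. Millson, T. Treloar, *The symplectic geometry of polygons in hyperbolic 3-space*, arXiv:math/9907143.

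[MZ] J. Millson, B. Zombro, *A Kähler structure on the moduli space of isometric maps of a circle into Euclidean space*, Invent. Math. 123 (1996).

[N1] T. Needham, *Kähler structures on spaces of framed curves*, Ann. Global Anal. Geom. 54 (2018), 123–153; arXiv:1701.03183.

[N2] T. Needham, *Shape analysis of framed space curves*, arXiv:1807.03477.

[NU] Y. Nohara, K. Ueda, *Goldman systems and bending systems*, Canad. J. Math. 67 (2015).

[PS] A. Pressley, G. Segal, *Loop Groups*, Oxford University Press, 1986.

[T] T. Treloar, *The symplectic geometry of polygons in the 3-sphere*, arXiv:math/0009193.

[W] E. Witten, *2+1 dimensional gravity as an exactly soluble system*, Nuclear Phys. B 311 (1988).

[YMSM] L. Younes, P. W. Michor, J. Shah, D. Mumford, *A metric on shape space with explicit geodesics*, Rend. Lincei Mat. Appl. 19 (2008).
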